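\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\Ch}{\hat{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Maximally oscillating rational maps]{The Hausdorff dimension of the set of maximally oscillating rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map has maximal oscillation if the empirical measures of Lebesgue almost every point accumulate on every invariant probability measure. Talebi proved that this property is Baire generic in the closure of the strictly postcritically finite maps, a set of positive volume. We prove that the maximally oscillating maps of degree $d\geq2$ form a set of Hausdorff dimension exactly $4d$, that is, of real codimension two in the space of all rational maps of degree $d$. In particular they have zero volume. The dimension $4d$ is attained near every strictly postcritically finite map. The upper bound rests on a transversality estimate which needs no summability condition, and on a counting argument with plurisubharmonic functions.
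\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The statistics of the orbit of a point $x$ under a map $f$ are recorded by the empirical measures
$$e_n^f(x):=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}.$$
The map is \emph{non-statistical} if this sequence diverges on a set of positive Lebesgue measure. For a continuous map of a compact space, every accumulation point belongs to the set $\mathcal M_1(f)$ of invariant probability measures. The extreme case is therefore \emph{maximal oscillation}: for almost every $x$, the set of accumulation points is all of $\mathcal M_1(f)$.

Non-statistical maps are dense in Newhouse domains of surface diffeomorphisms, by the work of Kiriki and Soma \cite{KS} and of Berger and Biebler \cite{BB}. Maximal oscillation was discovered by Hofbauer and Keller \cite{HK90,HK95}, for uncountably many real quadratic maps. Talebi \cite{Ta} found it on the Riemann sphere. Let $\Rat_d$ be the space of rational maps of degree $d\geq 2$, and let $\kappa_d$ be the set of \emph{strictly postcritically finite} maps, those whose critical points all land on repelling cycles. Talebi's theorem says that a Baire generic map in the \emph{maximal bifurcation locus} $\overline{\kappa_d}$ has maximal oscillation. Berger's survey \cite[\S2.6.3]{Be} describes a later real counterpart and the consequences for emergence.

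The locus $\overline{\kappa_d}$ is large. It has full Hausdorff dimension near each of its points, by Gauthier \cite{Ga}, and positive volume, by Astorg, Gauthier, Mihalache and Vigny \cite{AGMV}. A generic subset of it could nevertheless have any size, from dimension zero to full measure. To our knowledge, no non-trivial bound in either direction was known for the maximally oscillating maps. We determine their dimension.

\subsection*{Statement of the result}
The manifold $\Rat_d$ has real dimension $4d+2$. Let $\MO_d\subset\Rat_d$ be the set of maps with maximal oscillation, and let $\dim_H$ denote Hausdorff dimension.

\begin{maintheorem}
For every $d\geq2$ we have $\dim_H\MO_d=4d$. Moreover:
\begin{enumerate}
\item Consider the maps $f\in\Rat_d$ having a repelling fixed point $p$ such that $\delta_p$ is an accumulation point of $(e_n^f(x))_n$ for a set of points $x$ of positive Lebesgue measure. They form a set of Hausdorff dimension at most $4d$.
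\item The set $\MO_d$ contains a $G_\delta$ subset $\mathcal G$ of $\Rat_d$ such that
$$\dim_H(\mathcal G\cap\overline{\kappa_d}\cap\mathcal U)=4d$$
for every open set $\mathcal U\subset\Rat_d$ which meets $\overline{\kappa_d}$.
\end{enumerate}
\end{maintheorem}

Part (2) contains Talebi's theorem, since it shows that $\mathcal G\cap\overline{\kappa_d}$ is a dense $G_\delta$ in $\overline{\kappa_d}$. The upper bound shows that this generic behavior fails for Lebesgue almost every map of $\overline{\kappa_d}$. It holds on the whole of $\Rat_d$, and it does not assume density of hyperbolicity or absence of invariant line fields. We do not determine the size of the set of all non-statistical maps; for that set we only get the lower bound $4d$.

The idea of the upper bound is as follows. A Lebesgue typical orbit which spends most of its time near $p$ cannot expand exponentially. The expansion at $p$ must then be cancelled by close passages to critical points. This forces some critical orbit to have initial segments which admit a very short description, but which depend very sensitively on the parameter. Few parameters can do this.

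Several tools are borrowed. Pushing forward quadratic differentials to prove transversality goes back to Thurston, and was developed in \cite{Ep,Ts00,BE}. For infinite critical orbits it has been used under summability assumptions, see \cite{Av,Le,As}. Our distortion sums and bound periods are in the style of \cite{BC,Ts93}. The lower bound combines Talebi's parabolic perturbations with the transfer of hyperbolic sets to parameter space used by Shishikura \cite{Sh} and Gauthier \cite{Ga}.

The paper is organized as follows. Section \ref{s:patterns} formalizes short descriptions as \emph{patterns} and proves a general dimension bound. Section \ref{s:main} deduces the Main Theorem from this bound and from Propositions \ref{p:upper} and \ref{p:lower}. The first proposition is proved in Section \ref{s:select}, after the distortion estimates of Section \ref{s:returns} and the transversality estimate of Section \ref{s:trans}. The second is proved in Section \ref{s:lower}.

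\section{Patterns of critical orbits}\label{s:patterns}

Distances, discs $B(z,r)$ and the norm $|f'|$ refer to the spherical metric. We write $J(f)$ for the Julia set. The letter $C$ stands for constants which may change from line to line.

Let $f\in\Rat_d$ have simple critical points and a repelling fixed point $p$. Given $\eta>0$ and $m\geq1$, we say that $z$ is \emph{$m$-bound} to $y$ if $\dist(z,y)\leq\eta$ and $f^m$ maps the closed disc of center $y$ and radius $4\dist(z,y)$ into $B(f^m(y),\eta)$. A pattern records when a critical orbit copies the orbit of $p$, or the beginning of a critical orbit.

\begin{definition}
A \emph{pattern} assigns to each critical point $c$ an integer $n_c\geq0$ and a partition of $\{0,\dots,n_c-1\}$ into intervals, called \emph{blocks}. A block with $m\geq2$ elements must not contain $0$, and it carries a \emph{label}, which is either $p$ or a critical point $c'$ with $n_{c'}\geq m$.

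Let $\tau=(c,j)$ with $1\leq j\leq n_c$, and let $[a,b]$ be the block of $c$ containing $j-1$. The \emph{parent} of $\tau$ is $(c,a)$, and its \emph{step} is $m(\tau)=j-a$. Its label is that of $[a,b]$, if there is one. If this label is a critical point $c'$, the \emph{model} of $\tau$ is $(c',j-a)$.

Let $\mathcal T$ be the smallest set which contains $(c,b+1)$ for every block $[a,b]$ of every $c$, and which is closed under taking models. The \emph{weight} of the pattern is
$$w:=\sum_{\tau\in\mathcal T}\log(2m(\tau)).$$
The map $f$ \emph{$\eta$-follows} the pattern if, for every labelled $\tau\in\mathcal T$ with parent $(c,a)$, the point $f^a(c)$ is $m(\tau)$-bound to the label of $\tau$.
\end{definition}

The parent and the model of $\tau\in\mathcal T$ have a smaller second coordinate than $\tau$. The parent either belongs to $\mathcal T$ or has the form $(c,0)$.

Now take a holomorphic chart $\lambda\mapsto f_\lambda$ of $\Rat_d$ centered at $f$. Let $L\geq2$ bound $|f_\lambda'|$ near $\lambda=0$, and put $\eta=10^{-4}/L$. Let $\mathbb B$ be the unit ball of $\mathbb C^{2d+1}$. After rescaling the chart, we may assume that on $3\mathbb B$ the critical points $c(\lambda)$ and the repelling fixed point $p(\lambda)$ are holomorphic, and that each of the maps $c(\lambda)$, $p(\lambda)$ and $\lambda\mapsto f_\lambda(z)$ has an image of diameter less than $\eta$. We then call $\mathbb B$ a \emph{marked ball}. For $\tau=(c,j)$ we set
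$$\xi_\tau(\lambda):=f_\lambda^j(c(\lambda)).$$

\begin{theorem}\label{t:count}
Let $\mathbb B$ be a marked ball. Let $E$ be the set of $\lambda\in\mathbb B$ with the following property. For every $\varepsilon>0$ there are infinitely many integers $N\geq1$ such that $f_\lambda$ $\eta$-follows a pattern of weight at most $\varepsilon N$ with $\|d_\lambda\xi_\tau\|\geq e^N$ for some $\tau\in\mathcal T$. Then $\dim_HE\leq4d$.
\end{theorem}

In the rest of this section, constants depend only on the marked ball. The point of the next lemma is that a step of length $m$ costs a factor $Cm$, whereas a count of algebraic degrees would give $d^m$.

\begin{lemma}\label{l:psh}
Consider a pattern of weight $w$ with $n:=\sum_cn_c\geq1$. Let $A\subset\mathbb B$ be a non-empty set of parameters which $\eta$-follow it. Suppose that for each $\tau\in\mathcal T$ the set $\xi_\tau(A)$ lies in a disc $B(o_\tau,\eta)$. Then there is a plurisubharmonic function $\Psi:2\mathbb B\to[0,e^{Cw}]$ which vanishes on the $e^{-Cn}$-neighborhood $A'$ of $A$, and such that for all $\tau\in\mathcal T$
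\begin{equation}\label{e:located}
\dist(\xi_\tau,o_\tau)<3\eta\quad\text{on }\{\Psi<1\}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following operation. Let $\Psi\geq0$ be plurisubharmonic (psh) on $2\mathbb B$ and zero on $A'$. Let $\varphi$ be psh on the open set $\Omega=\{\Psi<1\}$, with $\varphi\leq0$ on $A'$ and $\varphi\leq M$ on $\Omega$, where $M\geq1$. Put $\Psi'=\max(\varphi,M\Psi)$ on $\Omega$ and $\Psi'=M\Psi$ elsewhere. Since $M\Psi\geq M$ outside $\Omega$, the usual gluing lemma \cite[\S2.9]{Kl} shows that $\Psi'$ is psh. It vanishes on $A'$, and
$$\{\Psi'<1\}\subset\Omega\cap\{\varphi<1\},\qquad \sup\Psi'\leq M\max(1,\sup\Psi).$$

Start from $\Psi=0$ and treat the elements of $\mathcal T$ by increasing second coordinate. Suppose that \eqref{e:located} holds for the elements preceding $\tau$. Let $m=m(\tau)$, let $(c,a)$ be the parent of $\tau$, and put $z(\lambda)=f_\lambda^a(c(\lambda))$. Fix $\lambda_0\in A$. On $\Omega$, the point $z(\lambda)$ stays within $4\eta$ of $z(\lambda_0)$. We first arrange that
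\begin{equation}\label{e:rough}
\dist(\xi_\tau,o_\tau)<10^{-3}\quad\text{on }\{\Psi<1\}.
\end{equation}
If $\tau$ has no label, then $\xi_\tau=f_\lambda(z)$, and this already holds because $(4L+2)\eta<10^{-3}$.

Suppose that $\tau$ has label $y=y(\lambda)$. The point $f_\lambda^m(y)$ is either $p(\lambda)$ or the point attached to the model of $\tau$. So on $\Omega$ it stays within $4\eta$ of its value at $\lambda_0$. Use stereographic coordinates centered at $y(\lambda_0)$ and at $f^m_{\lambda_0}(y(\lambda_0))$, normalized to be isometric at their centers. At the scales considered they change distances by less than one percent. Put
$$g_\lambda(u)=f_\lambda^m(y+u)-f_\lambda^m(y),$$
and let $R(\lambda)$ be the largest $R\leq10\eta$ such that $|g_\lambda(u)|<2\eta$ for $|u|<R$. Over any ball in $\Omega$, the set $\{(\lambda,u):|u|<10\eta,\ |g_\lambda(u)|<2\eta\}$ is pseudoconvex, and $R(\lambda)$ is the distance from $(\lambda,0)$ to its boundary in the direction $u$. Hence $-\log R$ is psh on $\Omega$, see \cite[\S2.10]{Kl}. As $R\geq\eta L^{-m}$ and $|z-y|\leq7\eta$, the psh function
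$$\varphi=\log_2\frac{2|z-y|}{R}$$
is at most $Cm$. (We allow $\varphi\equiv-\infty$.)

Let us check that $\varphi\leq0$ on $A'$. For $\lambda_1\in A$, put $R_1=\max(3|z(\lambda_1)-y(\lambda_1)|,\eta L^{-m})$. By the binding condition, $|g_{\lambda_1}(u)|\leq1.1\eta$ for $|u|<R_1$. The $\lambda$-derivatives of $z$, $y$ and $f^m_\lambda(y+u)$ are at most exponential in $n$. So if the constant in the definition of $A'$ is large, we have $R\geq R_1\geq2|z-y|$ within distance $e^{-Cn}$ of $\lambda_1$.

Apply the operation with this $\varphi$. On the new set $\{\Psi<1\}$ we have $|z-y|<R$, so $|\xi_\tau-f^m_\lambda(y)|<2\eta$ and $\dist(\xi_\tau,o_\tau)<10\eta$. This gives \eqref{e:rough}.

Now apply the operation once more, with $\varphi=|\xi_\tau|/\eta-3/2$ in the coordinate centered at $o_\tau$. This function is psh, bounded above by a constant, and negative on $A'$. We obtain \eqref{e:located} for $\tau$. In total the bound on $\Psi$ has been multiplied by at most $(2m(\tau))^C$, and the lemma follows.
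\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Choose $C$ with $2d\sum_{m\geq1}(2m)^{-C}\leq1/2$. A block with $m$ elements contributes at least $\log(2m)$ to the weight. So the sum of $e^{-Cw}$ over all patterns is at most $2^{2d-2}$, and there are $O(e^{C\varepsilon N})$ patterns of weight at most $\varepsilon N$. Each of them has $n\leq e^w$ and $\#\mathcal T\leq2w$. Using a fixed finite cover of $\Ch$ by discs of radius $\eta$, we split the parameters which follow it into at most $e^{Cw}$ sets $A$ as in Lemma \ref{l:psh}.

Fix such a set $A$ and its function $\Psi$, and let $r=e^{-N}$ with $N$ large. Suppose that $\lambda_1\in A$ satisfies $\|d_{\lambda_1}\xi_\tau\|\geq1/r$ for some $\tau\in\mathcal T$. By \eqref{e:located} and Cauchy's estimate, $\Psi\geq1$ at some point within distance $r$ of $\lambda_1$. Let $\mathfrak m(s)$ be the mean of $\Psi$ on the sphere of center $\lambda_1$ and radius $s$. Since $\Psi\geq0$, the sub-mean inequality gives $\mathfrak m(2r)\geq2^{-4d-2}$. On the other hand, $\mathfrak m(s)=0$ for $s<e^{-Cn}$. As $\mathfrak m$ is convex in $\log s$, its slope with respect to $\log s$ at $2r$ is at least $1/(Cn)$. By Green's formula in real dimension $4d+2$, the measure $\Delta\Psi$ gives mass at least $r^{4d}/(Cn)$ to the ball of center $\lambda_1$ and radius $3r$.

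The mass of $\Delta\Psi$ on $\frac32\mathbb B$ is at most $C\sup\Psi$. So a $6r$-separated set of such points $\lambda_1$ has at most $Cne^{Cw}r^{-4d}$ elements. Summing over all $A$ and all patterns, we find that the parameters satisfying the condition of the theorem for given $\varepsilon$ and $N$ are covered by $Ce^{(4d+C\varepsilon)N}$ balls of radius $6e^{-N}$. Hence $\dim_HE\leq4d+C\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Proof of Main Theorem}\label{s:main}

We call $f\in\Rat_d$ \emph{free} if its critical points are simple, no fixed point has multiplier $1$, and the points $f^j(c)$, for $c$ critical and $j\geq0$, are pairwise distinct. It is well known that no critical orbit relation holds on an open subset of $\Rat_d$; see for instance \cite{LSS}. So the maps which are not free lie in a countable union of proper analytic subsets, and they form a set of dimension at most $4d$. A free map has a repelling fixed point, by the holomorphic fixed point formula \cite[\S12]{Mi}.

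The first proposition provides the hypothesis of Theorem \ref{t:count}.

\begin{proposition}\label{p:upper}
Let $f$ be a free map and $p$ a repelling fixed point. Suppose that $(e_n^f(x))_n$ accumulates on $\delta_p$ for a set of points $x$ of positive measure. Fix a norm on $T_f\Rat_d$. Then for all $\eta,\varepsilon>0$ there are infinitely many $N$ such that $f$ $\eta$-follows a pattern of weight at most $\varepsilon N$ with $\|d_f\xi_\tau\|\geq e^N$ for some $\tau\in\mathcal T$.
\end{proposition}

Let $d_w$ be the Wasserstein distance between probability measures on $\Ch$, and let $dx$ be normalized area. Let $\mathcal G_k$ be the set of $f\in\Rat_d$ such that for every $\mu\in\mathcal M_1(f)$ there is $n\geq k$ with
$$\int d_w(e_n^f(x),\mu)\,dx<\frac1k.$$
If $f_j\to f$, every limit of measures $\mu_j\in\mathcal M_1(f_j)$ is $f$-invariant. Hence the complement of $\mathcal G_k$ is closed, and $\mathcal G:=\bigcap_k\mathcal G_k$ is a $G_\delta$. Fatou's lemma, applied to a countable dense subset of $\mathcal M_1(f)$, gives $\mathcal G\subset\MO_d$.

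\begin{proposition}\label{p:lower}
If an open set $\mathcal U$ meets $\overline{\kappa_d}$, then $\dim_H(\mathcal G\cap\overline{\kappa_d}\cap\mathcal U)\geq4d$.
\end{proposition}

\begin{proof}[End of proof of Main Theorem]
Countably many marked balls cover all pairs $(f,p)$ in which $f$ is free and $p$ is a repelling fixed point. So Proposition \ref{p:upper} and Theorem \ref{t:count} give (1). A free map in $\MO_d$ has the property in (1), hence $\dim_H\MO_d\leq4d$. Proposition \ref{p:lower} now gives (2) and the equality $\dim_H\MO_d=4d$.
\end{proof}

\section{Returns to the critical points}\label{s:returns}

In Sections \ref{s:returns}--\ref{s:select} we fix a free map $f$ and a repelling fixed point $p$. We write $z_j=f^j(z)$, and $v=c_1$ for the value of a critical point $c$. Choose $L\geq2$ such that $|f'|$ is bounded by $L$ and is $L$-Lipschitz. Put $\theta_0=1/(20L^2)$ and
$$D_j(z)=|(f^j)'(z)|,\qquad b_j(z)=\frac{D_j(z)}{|f'(z_j)|},\qquad A_m(z)=\sum_{j=0}^{m-1}b_j(z),$$
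with $A_m(z)=\infty$ if one of $z_0,\dots,z_{m-1}$ is critical. We have $D_{j+1}(z)=b_j(z)|f'(z_j)|^2$. For $m\geq1$ we get $A_m\geq1/L$, and $D_j\leq L^2A_m$ for $j\leq m$.

\begin{lemma}\label{l:dist}
Suppose that $\dist(y,z)A_m(y)\leq\theta_0$. Then for $j\leq m$ we have $\dist(y_j,z_j)\leq2D_j(y)\dist(y,z)$ and $D_j(z)/D_j(y)\in[\frac12,2]$. For $j<m$ we have $b_j(z)/b_j(y)\in[\frac12,2]$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all such $z$ at once. Suppose that the bounds on $D_i$ hold for $i\leq j$, where $j<m$. Integration along a radius gives the distance bounds for $i\leq j$. Therefore
$$\sum_{i\leq j}\left|\frac{|f'(z_i)|}{|f'(y_i)|}-1\right|\leq2L\dist(y,z)A_m(y)\leq\frac1{10},$$
which gives the bounds on $b_j$ and $D_{j+1}$.
\end{proof}

\begin{definition}
Let $m\geq1$. A point $z$ is a \emph{$(c,m,\theta)$-return} if $c$ is the critical point nearest to $z$ and $|f'(z)|^2A_m(z_1)\leq\theta$.
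\end{definition}

The point $c$ itself is always a $(c,m,\theta)$-return. For a point $z=x_t$ of an orbit avoiding the critical points, the inequality in the definition is equivalent to
\begin{equation}\label{e:return}
\sum_{t<j\leq t+m}b_j(x)\leq\theta\,b_t(x).
\end{equation}
Part (c) below is a variant of an observation of Przytycki \cite{Pr}.

\begin{lemma}\label{l:return}
There are $\theta_1>0$ and $C_0\geq1$ such that the following holds for $\theta,\theta'\leq\theta_1$.
\begin{enumerate}
\item[(a)] A $(c,m,\theta)$-return $z$ satisfies $\dist(z,c)^2A_m(v)\leq C_0\theta$, and $\dist(z_j,c_j)\leq C_0\theta$ for $1\leq j\leq m+1$, and $b_j(z_1)/b_j(v)\in[\frac12,2]$ for $j<m$. Conversely, if $\dist(z,c)^2A_m(v)\leq\theta/C_0$, then $z$ is a $(c,m,\theta)$-return.
\item[(b)] Let $z$ be a $(c,m,\theta)$-return, let $t\geq1$ and $t+m'\leq m$. If one of $z_t$, $c_t$ is a $(c',m',\theta')$-return, then the other is a $(c',m',4\theta')$-return.
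\item[(c)] Let $z\in J(f)$ and $t\geq1$. If $z$ and $z_t$ are both $(c,m,\theta_1)$-returns, then $t>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|f'(z)|^2\leq L\theta$, so $z$ is close to $c$. As $c$ is simple, the quantities $|f'(z)|^2$, $\dist(z,c)^2$ and $\dist(z_1,v)$ are comparable. Thus $\dist(z_1,v)A_m(z_1)\leq C\theta$, and Lemma \ref{l:dist} with $y=z_1$ gives the claims. For the converse, apply that lemma with $y=v$.

(b) This follows from (a) and \eqref{e:return}, applied to the orbits of $z_1$ and $v$.

(c) Suppose $t\leq m$. Put $y=z_1$ and $r=\theta_0/A_m(y)$. By (a), the numbers $A_m(y)$ and $A_m(y_t)$ differ by a factor of at most $4$. Hence $\dist(y,y_t)\leq\dist(y,v)+\dist(v,y_t)\leq C\theta_1r$, and
$$D_t(y)=b_{t-1}(y)|f'(z_t)|^2\leq A_m(y)\frac{\theta_1}{A_m(y_t)}\leq4\theta_1.$$
If $\theta_1$ is small, Lemma \ref{l:dist} shows that $f^t$ maps $B(y,r)$ into $B(y,r/2)$. This contradicts $y\in J(f)$.
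\end{proof}

Fix $\gamma\in(1,|f'(p)|)$ and put $\beta=(\gamma-1)/(4\gamma)$. Let $\zeta$ be a linearizing coordinate at $p$, and write $V_r=\{|\zeta|<r\}$. We scale $\zeta$ so that it is defined on $f(V_4)$, the closure of $V_4$ contains no critical value, $V_4\subset B(p,\beta\theta_0/16)$, and
\begin{equation}\label{e:nearp}
|f'(z)|\geq1,\qquad |f'(z)|^2\geq\gamma|f'(z_1)|\qquad\text{for }z\in V_4.
\end{equation}

\begin{definition}
An integer $m\geq1$ is a \emph{fresh time} of $c$ if $c_m\in V_1$ and $b_{m-1}(v)\geq\frac\beta4A_m(v)$. We put $F_k=\lceil(3/2)^k\rceil$ for $k\geq0$. We denote by $\ell_{c,k}$ the $F_k$-th fresh time of $c$, or $\infty$ if there is none.
\end{definition}

At a fresh time $m$ we have
\begin{equation}\label{e:fresh}
A_m(v)\geq(1+\beta/4)A_{m-1}(v),\qquad \tfrac\beta4A_m(v)\leq D_{m-1}(v)\leq L^2A_m(v).
\end{equation}
By Lemma \ref{l:dist}, $|(f^{m-1})'|\geq\frac\beta8A_m(v)$ on $B(v,\theta_0/A_m(v))$. Lifting the radii of $B(c_m,\beta\theta_0/8)$, which contains $V_4$, we obtain an inverse branch
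\begin{equation}\label{e:branch}
g:V_4\to B(v,\theta_0/A_m(v))
\end{equation}
of $f^{m-1}$. It satisfies $g(c_m)=v$, and $|g'|$ is comparable to $1/A_m(v)$.

\section{Transversality at fresh times}\label{s:trans}

This section proves the following estimate, in which $a:=\frac1{20}\log(1+\beta/4)$.

\begin{proposition}\label{p:trans}
Let $0<\theta\leq\theta_1$, and let $k$ be large enough in terms of $f$ and $\theta$. Suppose that $\ell:=\ell_{c,k}\leq F_k^{1.1}$, and that none of the points $c_1,\dots,c_{\ell-1}$ is a $(c,\ell_{c,k-1},\theta)$-return. Then $\|d_f\xi_{(c,\ell)}\|\geq e^{aF_k}$.
\end{proposition}

For an integrable measurable quadratic differential $\phi$, put $\|\phi\|=\int|\phi|$. Let $f_*\phi$ be the sum of the pull-backs of $\phi$ by the local inverses of $f$, so that $\|f_*\phi\|\leq\|\phi\|$. Differentials defined on a subset of $\Ch$ are extended by zero. We measure cancellation by
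$$\Delta_s(\phi):=\|\phi\|-\|f^s_*\phi\|\geq0.$$
For any Borel set $W$, the triangle inequality gives
\begin{equation}\label{e:defect}
\Delta_s\big(f^i_*(\phi|_W)\big)\leq\Delta_{s+i}(\phi|_W)\leq\Delta_{s+i}(\phi)\leq(s+i)\|\phi-f_*\phi\|.
\end{equation}

\begin{lemma}\label{l:leak}
There is a constant $C$ with the following property. Let $N\geq2$ and $|\zeta_0|<1$. Let $H$ be holomorphic on $V_3$, with $|H|\leq e^N$ and $\sup_{V_2}|H|=1$. Then $\phi=H(\zeta)\,d\zeta^2/(\zeta-\zeta_0)$ satisfies $\Delta_s(\phi)\geq e^{-CN^2}$ for some $s\leq CN$.
\end{lemma}

\begin{proof}
We first consider $\phi_0=d\zeta^2|_{V_1}$. As $f$ has no periodic critical point, it has no exceptional point, so $f^s(V_1)=\Ch$ for large $s$. Let $c$ be a critical point. Since $f$ is free, $c_2$ has a preimage $y\neq c_1$, and $y$ lies on no critical orbit. Choose $y',y''\in V_1$ with $f^s(y')=c$ and $f^{s+1}(y'')=y$. For $s_0=s+2$, the map $f^{s_0}$ sends both points to $c_2$, with local degrees $2$ and $1$. The push-forward of $\phi_0$ from a neighborhood of $y'$ has a simple pole at $c_2$. The push-forward from a neighborhood of $y''$ is holomorphic and non-zero there. Their ratio is not constant, so it is not almost everywhere positive, and $\Delta_{s_0}(\phi_0)>0$. Since $\Delta_{s_0}$ is homogeneous and $2$-Lipschitz, there is $\sigma>0$ such that for all $u\in\mathbb C$ and all differentials $\psi$ on $V_1$,
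\begin{equation}\label{e:const}
|\psi-u\phi_0|\leq\sigma|u\phi_0|\text{ on }V_1\quad\Longrightarrow\quad\Delta_{s_0}(\psi)\geq\sigma|u|.
\end{equation}

It remains to find a disc on which $\phi$ is almost constant. Let $\varpi$ be the multiplier of $p$. Choose an iterated preimage of $p$ in $V_1\setminus\{p\}$. As $p$ lies on no critical orbit, this gives an inverse branch $\chi:V_2\to V_1$ of some iterate $f^{s_1}$, with image so small that the maps $\chi_i=\varpi^{-i}\chi$, $i\geq0$, have disjoint images. Each $\chi_i$ is an inverse branch of $f^{s_1+i}$.

By Jensen's formula, $H$ has at most $CN$ zeros in $V_1$. So for some $i\leq CN$, the set $\chi_i(V_2)$ contains neither $\zeta_0$ nor a zero of $H$. Write $\chi_i^*\phi=e^Gd\zeta^2$ with $G$ holomorphic. On $V_1$ we have $e^{-CN}\leq|\chi_i'|\leq1$ in the coordinate $\zeta$, and $|\chi_i'|/4\leq|\chi_i-\zeta_0|\leq2$ by Koebe's theorem. Hence $\operatorname{Re}G\leq N+2$ on $V_1$.

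The set $\chi_i(V_{1/2})$ contains a disc of radius $e^{-CN}$. Apply the three circles theorem, after moving the center of this disc to $0$ by an automorphism of $V_3$. It shows that $|H|\geq e^{-CN^2}$ somewhere on the disc. Thus $\operatorname{Re}G\geq-CN^2$ somewhere on $V_{1/2}$. Harnack's inequality for $N+2-\operatorname{Re}G$ now gives $\operatorname{Re}G(0)\geq-CN^2$, and $|G'|\leq CN^2$ on $V_{1/2}$.

Consequently, for some $i'\leq C\log N$, the pull-back $\psi$ of $\phi$ by $\zeta\mapsto\chi_i(\varpi^{-i'}\zeta)$ satisfies the hypothesis of \eqref{e:const} with $u=e^{G(0)}\varpi^{-2i'}$. Here $|u|\geq e^{-CN^2}$. Since $\psi$ is the push-forward by $f^{s_1+i+i'}$ of a restriction of $\phi$, the lemma follows from \eqref{e:defect}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trans}]
Write $F=F_k$, $\ell'=\ell_{c,k-1}$ and $A_m=A_m(v)$. Constants may depend on $f$ and $\theta$. Let $j$ be the fresh time of rank $\lfloor(F_{k-1}+F_k)/2\rfloor$. The ranks of $\ell'$, $j$ and $\ell$ are spaced by $F/6+O(1)$, so \eqref{e:fresh} gives
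\begin{equation}\label{e:gaps}
A_j/A_{\ell'}\geq e^{3aF},\qquad A_\ell/A_j\geq e^{3aF}.
\end{equation}

\emph{Step 1: a quadratic differential.} The residue of a quadratic differential at a simple pole is a cotangent vector. Fix a set $Z$ of three points outside the grand orbits of the critical points. Let $\omega$ be a unit covector at $c_\ell$. Let $q$ be the meromorphic quadratic differential which has a simple pole with residue $\omega_t=\omega\circ Df^{\ell-t}(c_t)$ at $c_t$ for $1\leq t<\ell$, at most simple poles on $Z$, and no other pole.

Let $\mu$ be a Beltrami differential with $\|\mu\|_\infty\leq1$. Let $\alpha$ and $\tilde\alpha$ be the continuous vector fields vanishing on $Z$ with $\bar\partial\alpha=\mu$ and $\bar\partial\tilde\alpha=f^*\mu$. They are bounded by a constant. Stokes' formula gives $\int q\mu=-\pi\sum_t\omega_t(\alpha(c_t))$, and likewise for $f^*\mu$ and $\tilde\alpha$. In particular $\|q\|\leq e^{C\ell}$.

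The section $\dot f=\alpha\circ f-Df\circ\tilde\alpha$ of $f^*T\Ch$ satisfies $\bar\partial\dot f=0$. It is therefore a tangent vector to $\Rat_d$ at $f$, of bounded norm. Since $Df(c)=0$, the chain rule gives
$$d_f\xi_{(c,\ell)}(\dot f)=\sum_{t=0}^{\ell-1}Df^{\ell-1-t}(c_{t+1})\dot f(c_t)=\alpha(c_\ell)+\sum_{t=1}^{\ell-1}Df^{\ell-t}(c_t)(\alpha-\tilde\alpha)(c_t).$$
The value of $\omega$ on the last sum is $-\frac1\pi\int q(\mu-f^*\mu)=-\frac1\pi\int(q-f_*q)\mu$. Taking the supremum over $\mu$, we get
$$\Gamma:=\|q-f_*q\|\leq C\big(1+\|d_f\xi_{(c,\ell)}\|\big).$$
So it suffices to prove that $\Gamma\geq e^{2aF}$.

\emph{Step 2: an isolated pole.} As $f$ is free, the poles of $q$ and $f_*q$ at $c_2,\dots,c_{\ell-1}$ cancel. Every pole of $q-f_*q$ is thus a point of $Z\cup f(Z)$, a critical value, or the point $c_\ell\in V_1$. So $v$ is its only possible pole in a fixed disc around $v$, and $|\res_v(q-f_*q)|\leq C\Gamma$. On the other hand $|\res_vq|=D_{\ell-1}(v)\geq\frac\beta4A_\ell$. By \eqref{e:gaps}, either $\Gamma\geq e^{2aF}$ and we are done, or
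\begin{equation}\label{e:res}
|\res_vf_*q|\geq\tfrac\beta8A_\ell.
\end{equation}

Assume \eqref{e:res}. Let $W=B(v,\theta_2/A_{\ell'})$, where $\theta_2>0$ is a small constant, and let $W'$ be the component of $f^{-1}(W)$ containing $c$. Then $W'$ misses $Z$, and by Lemma \ref{l:return}(a) it consists of $(c,\ell',\theta)$-returns. By hypothesis, $q$ is therefore holomorphic on $W'$. In a fixed coordinate $u$ centered at $v$ we can write
$$q_1:=f_*(q|_{W'})=h(u)\,\frac{du^2}{u},$$
with $h$ holomorphic on $W$. The other preimages of $v$ are neither critical points nor poles of $q$. So $q_1$ and $f_*q$ have the same residue at $v$, and $|h(0)|\geq A_\ell/C$.

\emph{Step 3: passage to the large scale.} Put $M(r)=\max_{|u|\leq r}|h|$ and $r_1=1/A_j$. Choose $r_0$ comparable to $1/A_{\ell'}$ with $\{|u|\leq2r_0\}\subset W$. By \eqref{e:fresh}, $M(r_0)\leq C\|q\|/r_0\leq e^{C\ell}$. The function $\log M$ is convex in $\log r$, and $\log(r_0/r_1)\geq2aF$ by \eqref{e:gaps}. Hence, for every fixed $C_1>1$,
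\begin{equation}\label{e:doubling}
\log M(C_1r_1)-\log M(r_1/C_1)\leq C\ell/F\leq CF^{0.1}.
\end{equation}

Let $g$ be the branch \eqref{e:branch} for the fresh time $j$, and let $\zeta_0=\zeta(c_j)$. By \eqref{e:gaps}, $g(V_4)\subset W$. In the coordinates $\zeta$ and $u$ we have
$$g^*q_1=H(\zeta)\frac{d\zeta^2}{\zeta-\zeta_0},\qquad H=(h\circ g)\cdot\frac{(g')^2\,(\zeta-\zeta_0)}{g}.$$
By Koebe's theorem, the last factor has modulus comparable to $r_1$ on $V_3$. Moreover $\{|u|\leq r_1/C_1\}\subset g(V_2)$ and $g(V_3)\subset\{|u|\leq C_1r_1\}$ for a constant $C_1$. So \eqref{e:gaps} and \eqref{e:doubling} give
$$\sup_{V_2}|H|\geq\frac{r_1|h(0)|}{C}\geq\frac{e^{3aF}}{C},\qquad \sup_{V_3}|H|\leq e^{CF^{0.1}}\sup_{V_2}|H|.$$
The differential $g^*q_1$, restricted to $V_3$, is the push-forward by $f^j$ of a restriction of $q$. By Lemma \ref{l:leak} and \eqref{e:defect},
$$(CF^{0.1}+j)\,\Gamma\geq C^{-1}e^{3aF-CF^{0.2}}.$$
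Since $j\leq F^{1.1}$, this gives $\Gamma\geq e^{2aF}$ for large $k$.
\end{proof}

\section{Construction of patterns of small weight}\label{s:select}

In this section we prove Proposition \ref{p:upper}. We read the pattern from a single typical orbit.

\begin{lemma}\label{l:typical}
For almost every $x$ the following holds. If $e_n^f(x)\to\delta_p$ along a sequence of integers $n$, then $\max_{s\leq n}D_s(x)\leq e^{o(n)}$ along this sequence.
\end{lemma}

\begin{proof}
Take a finite Borel partition of $\Ch$, having $V_1$ as an element, such that $f$ is injective on each element. Given $\varepsilon>0$, there is $\varepsilon'>0$ such that at most $e^{\varepsilon n}$ itineraries of length $n$ have at most $\varepsilon'n$ letters other than $V_1$. On the set of points with a given itinerary, $f^s$ is injective for $s\leq n$, so the integral of $D_s^2$ over this set is at most $1$. Hence the points having such an itinerary and satisfying $\max_{s\leq n}D_s\geq e^{\varepsilon n}$ form a set of measure at most $(n+1)e^{-\varepsilon n}$. Apply the Borel--Cantelli lemma for a sequence $\varepsilon\to0$.
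\end{proof}

Under the hypothesis of the proposition, we can fix a point $x$ as in the lemma, whose orbit avoids the critical points, and a sequence of integers $n$ along which $e^f_n(x)\to\delta_p$. From now on $n$ belongs to this sequence, and $b_j=b_j(x)$. By the classification of Fatou components, $x\in J(f)$.

Let $\eta>0$ be given. Using the linearization, choose $\rho>0$ such that $B(p,2\rho)\subset V_1$, and such that $z$ is $m$-bound to $p$ whenever $z_0,\dots,z_{m-1}\in B(p,2\rho)$. Then choose $\theta>0$ so small that:
\begin{itemize}
\item $\theta<\beta$, $2C_0\theta<\rho$ and $4^{2d}\theta\leq\theta_1$;
\item a point of $J(f)$ can be a $(c,m,2\theta)$-return only if $c\in J(f)$;
\item every $(c,m,8\theta)$-return $z$ is $j$-bound to $c$ for $1\leq j\leq m+1$.
\end{itemize}
The last condition can be met by Lemma \ref{l:return}(a), since the closed disc of center $c$ and radius $4\dist(z,c)$ consists of $(c,m,128C_0^2\theta)$-returns.

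Let $G$ be the set of $s\in\{0,\dots,n-1\}$ with $x_s\in B(p,\rho)$. Then $\#G=n-o(n)$, and \eqref{e:nearp} gives
\begin{equation}\label{e:ascent}
b_{s+1}\geq\gamma b_s\qquad\text{for }s\in G.
\end{equation}

\subsection*{Nested intervals}
For $0\leq t<n$ we define, by downward induction on $t$,
$$S_t=\Big\{s:\ t<s<n,\ \sum_{t<j\leq s}b_j\leq\theta b_t\Big\},\qquad I_t=\{t\}\cup\bigcup_{s\in S_t}I_s.$$
This enlargement imitates the construction of nice sets in \cite{RL}. Each $I_t$ is an interval of integers $[t,t+m_t]$, and $s\in I_t$ implies $I_s\subset I_t$. So any two of these intervals are nested or disjoint. We claim that $\sum_{t<j\leq t+m_t}b_j\leq2\theta b_t$. Indeed, if $m_t\geq1$, then $I_t$ ends where some $I_s$ with $s\in S_t$ ends. By induction the sum is at most $\theta b_t+2\theta b_s\leq(\theta+2\theta^2)b_t$.

We call $t$ a \emph{node} if $m_t\geq1$. By \eqref{e:return}, $x_t$ is then a $(c,m_t,2\theta)$-return for a critical point $c\in J(f)$, the \emph{type} of $t$. By \eqref{e:ascent} no node lies in $G$, so there are $o(n)$ nodes. Let $\nu_c(m)$ be the number of nodes $t$ of type $c$ with $m_t\geq m$. By Lemma \ref{l:return}(c), the corresponding intervals $[t,t+m]$ are disjoint. In particular
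\begin{equation}\label{e:nu}
\nu_c(m)\leq n/m.
\end{equation}

For a node $t$, we partition $I_t$ into \emph{pieces} of three kinds. The \emph{children} are the maximal intervals $I_s$, for nodes $s\in I_t\setminus\{t\}$. The \emph{runs} are the maximal intervals of remaining points which lie in $G$. Every other point, including $t$, is a piece by itself. Let $K(t)$ be the sum of the square roots of the cardinalities of the pieces.

\begin{lemma}\label{l:cost}
The sum of $K(t)$ over all nodes is $o(n)$.
\end{lemma}

\begin{proof}
Each $I_s$ is a child of at most one node. For fixed $M$, the children with $m_s<M$ contribute $o(n)$. By \eqref{e:nu}, summed over dyadic ranges, the other children contribute at most $Cn/\sqrt M$. So the children contribute $o(n)$ in total.

The remaining pieces of all the nodes are pairwise disjoint. There are $o(n)$ of them: a piece of the third kind lies outside $G$, and a run is preceded by a point outside $G$ or by the end of a child. By the Cauchy--Schwarz inequality they contribute $o(n)$.
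\end{proof}

Put $a_{c,k}=(3/2)^k\nu_c(\ell_{c,k})$, with $\nu_c(\infty)=0$. Only finitely many of these numbers are non-zero.

\begin{lemma}\label{l:mass}
For large $n$ we have $\sum_{c,k}a_{c,k}\geq n/4$.
\end{lemma}

\begin{proof}
For $s\in G$, let $t(s)$ be the largest $t<s$ with $b_t>b_s$, or $-1$ if there is none. Fix $j$, and consider the points $s\in G$ with $t(s)<j\leq s$. They satisfy $b_s\geq b_j$. If $s<s'$ are two of them, then $b_{s'}\geq b_{s+1}\geq\gamma b_s$. Therefore
$$\sum_{s\in G}\frac1{b_s}\sum_{t(s)<j\leq s}b_j\leq\frac{\gamma}{\gamma-1}\,n=\frac n{4\beta}.$$
So all but at most $n/4$ of the points $s\in G$ satisfy
\begin{equation}\label{e:good}
\sum_{t(s)<j\leq s}b_j\leq b_s/\beta.
\end{equation}

Taking $j=t+1$ above, we see that the values $b_s$ grow at least geometrically along the points $s\in G$ with $t(s)=t$. For $t=-1$ these values lie between $1/L$ and $e^{o(n)}$, by Lemma \ref{l:typical}. So only $o(n)$ points have $t(s)=-1$. If $t=t(s)\geq0$, then $b_{t+1}\leq b_s<b_t$, so $t\notin G$. For each such $t$, only boundedly many $s$ with $t(s)=t$ have $b_s>\beta\theta b_t$. Thus for large $n$, at least $n/2$ points $s\in G$ satisfy \eqref{e:good}, $t=t(s)\geq0$ and $b_s\leq\beta\theta b_t$.

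For such a point we have $s\in S_t$. Hence $t$ is a node, say of type $c$, and $m:=s-t\leq m_t$. By Lemma \ref{l:return}(a) and \eqref{e:good}, we have $c_m\in B(p,2\rho)$ and $b_{m-1}(v)\geq\frac\beta4A_m(v)$. So $m$ is a fresh time of $c$.

We have found at least $n/2$ pairs $(t,m)$, where $t$ is a node and $m\leq m_t$ is a fresh time of its type. The number of those with type $c$ and with the rank of $m$ in $[F_k,F_{k+1})$ is at most $(F_{k+1}-F_k)\nu_c(\ell_{c,k})\leq2a_{c,k}$. The lemma follows.
\end{proof}

\subsection*{Choice of a level}
We call $(c,k)$ \emph{recurrent} if $k\geq1$, $\ell_{c,k}<\infty$, and some $c_j$ with $1\leq j<\ell_{c,k}$ is a $(c,\ell_{c,k-1},\theta/4)$-return.

\begin{lemma}\label{l:level}
Let $\varepsilon>0$, and let $k_0$ be large. If $n$ is large enough, there are a non-recurrent pair $(c,k)$ and a node $t$ of type $c$ such that, with $\ell=\ell_{c,k}$,
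$$k>k_0,\qquad \ell\leq F_k^{1.1},\qquad m_t\geq\ell,$$
and $K(s)\leq\varepsilon F_k$ for every node $s\in[t,t+\ell]$.
\end{lemma}

\begin{proof}
Let $(c,k)$ be recurrent, with $j$ as in the definition, and put $\ell=\ell_{c,k}$ and $\ell'=\ell_{c,k-1}$. Then $j+\ell'<\ell$. Otherwise \eqref{e:return} would give $b_{\ell-1}(v)\leq\frac\theta4b_{j-1}(v)<\frac\beta4A_\ell(v)$, and $\ell$ would not be fresh.

Let $t$ be a node of type $c$ with $m_t\geq\ell$. By Lemma \ref{l:return}(b), $x_{t+j}$ is a $(c,\ell',\theta)$-return. So $t+j$ is a node of type $c$ with $m_{t+j}\geq\ell'$. By Lemma \ref{l:return}(c), $m_{t+j}<\ell$. Hence $\nu_c(\ell')\geq2\nu_c(\ell)$, that is, $a_{c,k}\leq\frac34a_{c,k-1}$. By Lemma \ref{l:mass}, the sum of $a_{c,k}$ over the non-recurrent pairs is therefore at least $n/16$.

We now discard three kinds of pairs. Those with $k\leq k_0$ contribute $o(n)$, since there are $o(n)$ nodes. By \eqref{e:nu}, those with $k>k_0$ and $\ell_{c,k}>F_k^{1.1}$ contribute at most $2dn\sum_{k>k_0}F_k^{-0.1}$, which is less than $n/32$ for large $k_0$.

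Finally, consider the pairs such that, for every node $t$ counted by $\nu_c(\ell_{c,k})$, the interval $[t,t+\ell_{c,k}]$ contains a node $s$ with $K(s)>\varepsilon F_k$. For a given pair these intervals are disjoint. So by Lemma \ref{l:cost} such pairs contribute at most
$$2d\sum_k(3/2)^k\,\#\{s:K(s)>\varepsilon F_k\}\leq\frac{6d}{\varepsilon}\sum_sK(s)=o(n).$$
For large $n$, some non-recurrent pair with $a_{c,k}>0$ has not been discarded. It has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Take $c,k,t,\ell$ from Lemma \ref{l:level}, and put $I=[t,t+\ell-1]$. For each critical point $c'$, choose a node $s\in I$ of type $c'$ for which $I_s\cap I$ is longest, and set $n_{c'}=\#(I_s\cap I)$. If there is no such node, set $n_{c'}=0$. The blocks of $c'$ are the pieces of $I_s$, intersected with $I$ and translated by $-s$. A block with at least two elements gets the label $p$ if it comes from a run, and the type of $s'$ if it comes from a child $I_{s'}$. By the maximal choice of the nodes, this is a pattern. We have $n_c=\ell$, so $(c,\ell)\in\mathcal T$.

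Let $[i,i']$ be a labelled block of $c'$. If its label is $p$, then $c'_i,\dots,c'_{i'}\in B(p,2\rho)$, by Lemma \ref{l:return}(a). If its label is a critical point $c''$, then Lemma \ref{l:return}(b) shows that
\begin{equation}\label{e:copy}
c'_i\text{ is a }(c'',i'-i,8\theta)\text{-return}.
\end{equation}
By the choice of $\rho$ and $\theta$, the map $f$ $\eta$-follows the pattern.

Next we estimate the weight. A block with $m$ elements gives one element of $\mathcal T$, of step $m$, and possibly a chain of successive models $(c^{1},j_1),(c^{2},j_2),\dots$, with $m=j_1>j_2>\cdots$. All of these have step at most $m$. Let $1\leq r\leq2d-2$ and suppose $j_{i+r}\geq2$. By \eqref{e:copy}, Lemma \ref{l:return}(b) and induction on $r$,
$$f^{j_i-j_{i+r}}(c^{i})\text{ is a }(c^{i+r},\,j_{i+r}-1,\,2\cdot4^r\theta)\text{-return}.$$
If $c^{i+r}=c^i$, then Lemma \ref{l:return}(c) with $z=c^i$ gives $j_i\geq2j_{i+r}$. Among any $2d-1$ consecutive terms of the chain, two have the same critical point. So the chain has at most $C\log(2m)$ terms, and the block contributes at most $C\log^2(2m)\leq C'\sqrt m$ to the weight. Since each of the chosen nodes has $K(s)\leq\varepsilon F_k$, the weight is at most $C\varepsilon F_k$, where $C$ depends only on $d$.

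For large $k_0$, Proposition \ref{p:trans}, applied with $\theta/4$, gives $\|d_f\xi_{(c,\ell)}\|\geq e^N$ with $N=\lfloor aF_k\rfloor$. The weight is at most $2C\varepsilon N/a$. Since $\varepsilon$ is arbitrarily small and $k_0$ is arbitrarily large, the proposition follows.
\end{proof}

\section{Maximal oscillation in one-parameter families}\label{s:lower}

In this section we prove Proposition \ref{p:lower}. A \emph{hyperbolic set} of $f$ is a compact set $X$ with $f(X)\subset X$ on which $|(f^n)'|>1$ for some $n$. We call $f$ \emph{Misiurewicz} if every critical point is eventually mapped into a hyperbolic set. The \emph{postcritical set} is the union of the forward orbits of the critical values. We use the following known results.

\begin{itemize}
\item[(F1)] (Ma\~n\'e \cite{Ma}.) A rational map without recurrent critical points has no rotation domains. In particular a Misiurewicz map has $J(f)=\Ch$ and no parabolic cycle. For a Misiurewicz map and $\varepsilon>0$, there is $r_0>0$ such that all components of all sets $f^{-n}(B(y,r_0))$ have diameter at most $\varepsilon$, and these diameters tend to zero uniformly as $n\to\infty$.
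\item[(F2)] (Przytycki--Urba\'nski \cite{PU}.) If $f$ has no recurrent critical point and $J(f)\neq\Ch$, then $J(f)$ has zero area.
\item[(F3)] (Buff--Epstein \cite{BE}, Buff--Gauthier \cite{BG}.) The maps $g\in\kappa_d$ with the following properties are dense in $\overline{\kappa_d}$. The critical points $c^1,\dots,c^{2d-2}$ are simple. Writing $g^{n_i}(c^i)=p^i$ with $p^i$ repelling periodic, the functions $f\mapsto f^{n_i}(c^i(f))-p^i(f)$ have independent differentials at $g$.
\item[(F4)] (Gauthier \cite[Theorem 1.4]{Ga}, with \cite{BE}.) Misiurewicz maps belong to $\overline{\kappa_d}$.
\item[(F5)] (See McMullen \cite{Mc}.) A map in $\kappa_d$ has hyperbolic sets of dimension arbitrarily close to $2$.
\item[(F6)] (See Shishikura \cite{Sh}.) A hyperbolic set $X$ of $g$ has a holomorphic motion $h_f$, for $f$ near $g$, which conjugates $g|_X$ to $f$ on a hyperbolic set. Given $\varepsilon>0$, the maps $h_f^{-1}$ are uniformly $(1-\varepsilon)$-H\"older for $f$ close enough to $g$.
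\end{itemize}

The next lemma and theorem adapt Talebi's arguments \cite{Ta} to infinite critical orbits.

\begin{lemma}\label{l:periodic}
Let $f$ be Misiurewicz. The invariant probability measures carried by repelling cycles which have period at least $3$ and miss the postcritical set are dense in $\mathcal M_1(f)$.
\end{lemma}

\begin{proof}
Let $\mu\in\mathcal M_1(f)$ and $\varepsilon>0$, and take $r_0$ from (F1). The postcritical set is forward invariant and not dense, so it is nowhere dense. Choose a disc $B_0=B(z^0,r)$, with $r\leq r_0$, which misses it and contains no point of period $1$ or $2$. Choose $m$ such that $f^m(B(y,r/2))=\Ch$ for all $y$. By the ergodic decomposition and Birkhoff's theorem, there are points $y^1,\dots,y^k$ such that $\frac1k\sum_ie_n^f(y^i)$ is $\varepsilon$-close to $\mu$ for all large $n$.

For $i=1,\dots,k$, choose $z^i$ with $f^{n+m}(z^i)=z^{i-1}$ in the component of $f^{-n}(B(f^n(y^i),r_0))$ containing $y^i$. Then choose $z^{k+1}\in B(z^0,r/2)$ with $f^m(z^{k+1})=z^k$. Consider the inverse branch of $f^{k(n+m)+m}$ on $B_0$ which sends $z^0$ to $z^{k+1}$. For large $n$ its image has diameter less than $r/4$, so it has an attracting fixed point in $B_0$. The $f$-orbit of this point is a cycle of the required kind. It stays $\varepsilon$-close to the orbit of $z^{k+1}$ for $k(n+m)+m$ iterates. For large $n$, its measure is therefore $4\varepsilon$-close to $\mu$.
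\end{proof}

Recall that a marked critical point $c(\lambda)$ is \emph{passive} where the family $(\lambda\mapsto f_\lambda^n(c(\lambda)))_n$ is normal. The \emph{bifurcation locus} is the closed set of parameters at which some critical point is not passive. It contains every parameter with a non-persistent indifferent cycle, and every parameter at which a critical point lands non-persistently on a repelling cycle \cite{MSS,Ga}.

\begin{theorem}\label{t:family}
Let $(f_\lambda)$ be a holomorphic family in $\Rat_d$ over a disc, with marked critical points $c^1,\dots,c^{2d-2}$ and bifurcation locus $\mathcal B$. Suppose that for every $\lambda$ and every $i\geq2$, the point $c^i$ is passive and is eventually mapped into a hyperbolic set of $f_\lambda$. Then $f_\lambda\in\mathcal G\cap\overline{\kappa_d}$ for Baire generic $\lambda\in\mathcal B$.
\end{theorem}

\begin{proof}
Let $Q(\lambda)$ be a repelling cycle of period at least $3$, defined near a point of $\mathcal B$. By Montel's theorem there are arbitrarily close parameters at which $c^1$ lands on $Q$. It does so non-persistently, so these parameters belong to $\mathcal B$. Hence Misiurewicz parameters are dense in $\mathcal B$. By (F4), $f_\lambda\in\overline{\kappa_d}$ for all $\lambda\in\mathcal B$.

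Since $\mathcal G_k$ is open, it remains to approximate a Misiurewicz parameter $\lambda_0\in\mathcal B$ by parameters $\lambda\in\mathcal B$ with $f_\lambda\in\mathcal G_k$. Put $\varepsilon=1/(3k)$. Choose finitely many cycles $Q$ of $f_{\lambda_0}$ as in Lemma \ref{l:periodic} whose measures are $\varepsilon$-dense in $\mathcal M_1(f_{\lambda_0})$. On a small disc $D$ around $\lambda_0$ they persist as repelling cycles, and their measures $\mu_Q(\lambda)$ are $2\varepsilon$-dense in $\mathcal M_1(f_\lambda)$. The set
$$U_Q=\Big\{\lambda\in\mathcal B\cap D:\ \int d_w\big(e_n^{f_\lambda}(x),\mu_Q(\lambda)\big)\,dx<\varepsilon\text{ for some }n\geq k\Big\}$$
is open in $\mathcal B$, and $f_\lambda\in\mathcal G_k$ on $\bigcap_QU_Q$. So it suffices to prove that each $U_Q$ is dense in $\mathcal B\cap D$. By the first paragraph, it is enough to show that $U_Q$ accumulates on every $\lambda_*\in D$ at which $f^N_{\lambda_*}(c^1)=q$ for some $N\geq1$ and $q\in Q$.

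Let $r$ be the period of $q$ and $\varpi=\varpi(\lambda)$ its multiplier. Let $\psi_\lambda:\mathbb C\to\Ch$ be a Poincar\'e function at $q$, depending holomorphically on $\lambda$. Thus $\psi_\lambda(0)=q(\lambda)$, $\psi_\lambda'(0)\neq0$ and $f_\lambda^r(\psi_\lambda(\zeta))=\psi_\lambda(\varpi\zeta)$. The map $\psi_{\lambda_*}$ is onto, because $J(f_{\lambda_*})=\Ch$. Choose $\zeta_*$ with $\psi_{\lambda_*}(\zeta_*)=c^1$. Near $(\lambda_*,\zeta_*)$, using the local inverse of $\psi_\lambda$ at $0$, put
$$G(\lambda,\zeta)=\psi_\lambda^{-1}\circ f_\lambda^N\circ\psi_\lambda(\zeta).$$
Both $G$ and $\partial_\zeta G$ vanish at $(\lambda_*,\zeta_*)$. At any common zero, $q(\lambda)$ is postcritical. This happens for only countably many $\lambda\in D$, since it does not happen at $\lambda_0$. So the analytic set of common zeros is countable, and $(\lambda_*,\zeta_*)$ is isolated in it.

An isolated zero of a holomorphic map between open subsets of $\mathbb C^2$ persists under small perturbations. Hence there are solutions $(\lambda_n,\zeta_n)\to(\lambda_*,\zeta_*)$ of
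$$G=\varpi^{-n}\zeta,\qquad \partial_\zeta G=\varpi^{-n}.$$
The point $\psi_{\lambda_n}(\zeta_n)$ is fixed by $f_{\lambda_n}^{nr+N}$ with multiplier $1$. Its orbit passes through the points $\psi_{\lambda_n}(\varpi^{-j}\zeta_n)$, $0\leq j\leq n$. So the measure on this parabolic cycle tends to $\mu_Q(\lambda_*)$. The cycle is not persistently parabolic, since $f_{\lambda_0}$ has no parabolic cycle. Thus $\lambda_n\in\mathcal B$.

The basin of the cycle contains a critical point, which must be $c^1$. So $f_{\lambda_n}$ has no recurrent critical point and no other attracting or parabolic cycle. By (F1), (F2) and the classification of Fatou components, the basin has full measure. Hence $\lambda_n\in U_Q$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Take $g\in\mathcal U$ as in (F3), and let $0<\varepsilon<1$. We first construct a hyperbolic set $X$ of $g$ which meets every neighborhood of every $p^i$ in a set of dimension greater than $2-\varepsilon$.

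By (F5) there is a hyperbolic set $X_0$ of dimension greater than $2-\varepsilon$. As the postcritical set is finite, there is a point $y\in X_0$ outside it all of whose neighborhoods in $X_0$ have dimension greater than $2-\varepsilon$. The iterated preimages of $y$ are dense. So a small compact neighborhood of $y$ in $X_0$ can be pulled back univalently into the linearization domain of each $p^i$. Further pull-backs give a sequence of copies converging to $p^i$. Let $X$ be the union of $X_0$, the cycles of the $p^i$, and the forward orbits of all these copies. This set is compact and forward invariant, and it contains no critical point. Each of its points lands in $X_0$ or on a repelling cycle. By compactness, $X$ is hyperbolic.

Use an affine coordinate on $\Ch$ with $\infty\notin X$. By (F3), the functions $\lambda_i=f^{n_i}(c^i(f))-p^i(f)$, for $1\leq i\leq2d-2$, can be completed by $w\in\mathbb C^3$ to a chart $\lambda=(\lambda_1,\dots,\lambda_{2d-2},w)$ centered at $g$. We use the supremum norm in this chart. Choose a closed polydisc $\Pi\subset\mathcal U$ of radius $r$, on a neighborhood of which (F6) holds with exponent $1-\varepsilon$ and the sets $h_\lambda(X)$ are uniformly bounded. Put
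$$H_i(\lambda,z)=h_\lambda(z)-p^i(\lambda).$$
Since $H_i(\cdot,p^i)=0$, there is a compact neighborhood $X_i$ of $p^i$ in $X$ such that, for $z\in X_i$, the function $H_i(\cdot,z)$ is bounded by $r/2$ and is $\frac12$-Lipschitz on $\Pi$.

Fix $z=(z_i)\in X_2\times\dots\times X_{2d-2}$ and $\|w\|<r$. By the contraction principle, the equations
$$\lambda_i=H_i(\lambda,z_i),\qquad 2\leq i\leq2d-2,$$
define a holomorphic disc in $\Pi$, parametrized by $|\lambda_1|<r$. On this disc $f^{n_i}(c^i)=h_f(z_i)$ for $i\geq2$, so Theorem \ref{t:family} applies. The bifurcation locus is not empty, because $c^1$ lands non-persistently on $p^1$ at $\lambda_1=0$. So the disc contains a point $\lambda(z,w)\in\mathcal G\cap\overline{\kappa_d}\cap\mathcal U$.

Let $\lambda=\lambda(z,w)$ and $\lambda'=\lambda(z',w')$. For $i\geq2$ we have
$$|h_\lambda(z_i)-h_\lambda(z_i')|\leq|\lambda_i-\lambda_i'|+|H_i(\lambda',z_i')-H_i(\lambda,z_i')|\leq2\|\lambda-\lambda'\|.$$
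By (F6), the map $\lambda(z,w)\mapsto(z,w)$ is thus well defined and $(1-\varepsilon)$-H\"older. Its image is the product of the $2d-3$ sets $X_i$ with an open subset of $\mathbb C^3$. The dimension of a product is at least the sum of the dimensions of the factors. Hence
$$\dim_H(\mathcal G\cap\overline{\kappa_d}\cap\mathcal U)\geq(1-\varepsilon)\big((2d-3)(2-\varepsilon)+6\big).$$
The right-hand side tends to $4d$ as $\varepsilon\to0$.
\end{proof}

\end{document}
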